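\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\aff}{\mathsf B}
\newcommand{\Ex}{\mathbb E}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Commutative models of product systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

Call an Arveson system commutative if its fibres carry maximal abelian algebras which multiply as the fibres do. We show that every Arveson system, type III included, is a subsystem of a commutative one. In the spatial case the larger system can be taken to consist of the $L^2$ spaces of a continuous product of measure classes. The enlargement cannot be avoided: there are non-commutative systems of type III and of every type II$_n$. Nor can measure classes be replaced by independent probability measures: some systems of type II$_0$ are contained in the system of no noise. As an application, every quantum Markov semigroup on $\mathcal B(H)$ is the average of a continuous measurement which keeps pure states pure.

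\section{Introduction}

Arveson \cite{Ar} classified $E_0$-semigroups up to cocycle conjugacy by product systems of Hilbert spaces. Since the work of Tsirelson and Vershik \cite{TV}, a main source of such systems has been measure theory. One finds measure spaces $\Omega_t$ with $\Omega_{s+t}=\Omega_s\times\Omega_t$ and takes $E_t=L^2(\Omega_t)$. If the measures are probabilities which multiply exactly, one has a noise, and the system is spatial. If only their null sets multiply, one has a continuous product of measure classes. In this second way Tsirelson \cite{Ts03} obtained uncountably many systems of type II$_0$ and of type III. The subject is surveyed in \cite{Ts04}, and \cite{Fl} is a recent contribution in type III. The problem we take up is how far this method reaches. Does every Arveson system come from measure classes, and every spatial one from a noise? If not, is an arbitrary system at least a part of a commutative one?

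For type I the first answer is yes, as these are Fock systems \cite{Ar}. Beyond that, the closest general result known to us is due to Liebscher \cite{Li}: a spatial system is a direct integral of Hilbert spaces over a random closed set. This gives abelian algebras with $\mathcal A_{s+t}=\mathcal A_s\otimes\mathcal A_t$. They need not be maximal, and a unit or some other proper subsystem is needed to produce them. To the best of our knowledge the questions above have remained open. We answer the first in the negative, in both its forms, and the second in the affirmative.

The method is suggested by the inclusion systems of Bhat and Mukherjee \cite{BM}, which are the subproduct systems of \cite{SS}. In \cite{BM} one begins with spaces, vectors or maps which are not exactly multiplicative. One forms their tensor products along a partition of the time interval, and finds exact multiplicativity in the limit under refinement. In Section 2 we apply this procedure to isometries into $L^2$ spaces, which we call frames. For vectors the limit may well be zero, as there may be no units. Frames, however, form a compact space, and nothing is lost in the limit. This gives a commutative extension of any system, with a product that may be twisted by phases. In the spatial case we absorb the phases into an inclusion system of measure spaces and pass to the product system it generates. We do not know whether the phases can always be removed in type III.

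Some other ingredients have their own history. The compactness of frames is a concrete form of the stability of $L^p$ spaces under ultraproducts \cite{DK}, and the space we attach to a frame is a Naimark dilation. Random signs attached to exceptional times appear in Warren's noise \cite{Wa}. The examples of Section 3 are inductive limits living over random Cantor sets, in the spirit of \cite{Ts03} and \cite{Li}. Their analysis uses Hellinger integrals as in Kakutani's theorem \cite{Ka}, and its last step is the absence of strong solutions for Tsirelson's equation in discrete time \cite{Yo}.

The embedding results are Theorems \ref{embed} and \ref{mtype}. In the other direction, Theorem \ref{main} says that for every Arveson system $F$ there is a system $E$ of type II$_0$, not contained in the system of any noise, such that $E\otimes F$ is not commutative.

\section{Frames}

A product system is a family $E=\{E_t:t>0\}$ of non-zero Hilbert spaces with associative unitaries $E_s\otimes E_t\to E_{s+t}$, written $x\otimes y\mapsto xy$. On each $E_t$ the formula
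$$\sigma_h(xy)=yx,\qquad x\in E_{t-h},\ y\in E_h,$$
defines a unitary group of period $t$, the {\em rotation group}. By Liebscher's theorem \cite[Theorem 7.7]{Li}, a product system with separable fibres admits a measurable structure in the sense of Arveson if and only if its rotations are strongly continuous, and the resulting measurable system is then unique up to isomorphism. So by an {\em Arveson system} we mean a product system with separable fibres and strongly continuous rotations. An {\em embedding} is a multiplicative family of linear isometries. A {\em unit} is a family of vectors of norm one with $u_su_t=u_{s+t}$, and a system is {\em spatial} if it has a unit.

\begin{defn}
A {\em commutative model} of an Arveson system $E$ is a family of maximal abelian von Neumann algebras (masas) $\mathcal A_t\subset\mathcal B(E_t)$ with $\mathcal A_{s+t}=\mathcal A_s\otimes\mathcal A_t$. We call $E$ {\em commutative} if it has one.
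\end{defn}

Given a model, write $E_t=L^2(\Omega_t,\mu_t)$ and $\mathcal A_t=L^\infty(\Omega_t)$ with standard probability spaces. Then $\Omega_{s+t}$ is identified with $\Omega_s\times\Omega_t$ modulo null sets, and
\begin{equation}\label{twist}
(xy)(\omega,\omega')=c_{s,t}(\omega,\omega')\,\Delta_{s,t}(\omega,\omega')^{1/2}\,x(\omega)y(\omega'),\qquad
\Delta_{s,t}=\frac{d(\mu_s\otimes\mu_t)}{d\mu_{s+t}},
\end{equation}
where $|c_{s,t}|=1$. The system is {\em of measure type} if one can arrange $c\equiv1$, and it is {\em the system of a noise} if one can also arrange $\Delta\equiv1$.

\begin{ex}
The system of type {\rm I}$_n$ is the system of a noise, with $\mu_t$ the law of $n$-dimensional Brownian motion on $[0,t]$.
\end{ex}

Let $\mathcal Q_k$ be the space of continuous $f:\C^k\to\C$ such that $f(\lambda z)=|\lambda|^2f(z)$ for all $\lambda\in\C$. Let $\mathcal G_k$ be the space of continuous $g:\C^k\to\C$ such that $g(\lambda z)=\lambda g(z)$. By homogeneity and uniform continuity on balls, for such $f,g$ and $\epsilon>0$ there is $C$ with
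\begin{equation}\label{unif}
|f(z)-f(z')|\le\epsilon|z|^2+C|z-z'|^2,\qquad |g(z)-g(z')|\le\epsilon|z|+C|z-z'|.
\end{equation}

\begin{defn}
A {\em frame} of a non-zero separable Hilbert space $H$ is a linear isometry $V:H\to L^2(\Omega,\mu)$, where $\mu$ is $\sigma$-finite. For $f\in\mathcal Q_k$ and $x\in H^k$ put
$$\Phi_V(f,x)=\int f(Vx_1,\ldots,Vx_k)\,d\mu .$$
Two frames are {\em equivalent} if they have the same function $\Phi$. The set of equivalence classes, with the topology of pointwise convergence of $\Phi$, is denoted by $\Fr(H)$.
\end{defn}

By (\ref{unif}), $\Phi_V(f,x)$ is continuous in $x$, uniformly in $V$.

\begin{lem}\label{compact}
The space $\Fr(H)$ is compact Hausdorff. The tensor product of frames induces a continuous injection $\Fr(H)\times\Fr(H')\to\Fr(H\otimes H')$.
\end{lem}

Proof: Fix an orthonormal basis $(e_j)$ of $H$ and weights $w_j>0$ of sum one. Consider the probability measures $\nu$ on $\prod_j\{|z_j|\le w_j^{-1/2}\}$ with $\int\bar z_iz_j\,d\nu=\delta_{ij}$. They form a weakly compact set, and each gives a frame $e_j\mapsto z_j$. The corresponding $\Phi(f,x)$ is continuous in $\nu$ when the entries of $x$ are finite combinations of the $e_j$, hence for all $x$. Given any frame $V$, put
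$$\rho=\Big(\sum_jw_j|Ve_j|^2\Big)^{1/2}.$$
Then $V$ is equivalent to the frame given by the law of $(Ve_j/\rho)_j$ under $\rho^2\mu$. So $\Fr(H)$ is compact. It is Hausdorff by definition.

Let $V'$ be a frame of $H'$ and $(e'_j)$ an orthonormal basis. Suppose that the entries of $x$ lie in the span of the $e_i\otimes e'_j$ with $i,j\le m$. Then $f((V\otimes V')x)=h(z,z')$, where $z=(Ve_i)_{i\le m}$, $z'=(V'e'_j)_{j\le m}$, and $h(z,z')/|z|^2|z'|^2$ is a continuous function on a product of two projective spaces. By the Stone--Weierstrass theorem $h$ is within $\epsilon|z|^2|z'|^2$ of a finite sum $\sum_lf_l(z)f'_l(z')$ with $f_l,f_l'$ in the spaces $\mathcal Q$. Hence $\Phi_{V\otimes V'}(f,x)$ is within $\epsilon m^2$ of $\sum_l\Phi_V(f_l,(e_i))\Phi_{V'}(f'_l,(e'_j))$, for all $V,V'$. Such $x$ are dense, so the map is well defined and continuous.

Finally, for a unit vector $y\in H'$ the frame $x\mapsto(V\otimes V')(x\otimes y)$ is equivalent to $V$. The same holds for the other factor, and this gives injectivity. \qed

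A {\em multiplicative frame} of a product system $E$ is a family $V_t\in\Fr(E_t)$ with $V_{s+t}=V_s\otimes V_t$. By (\ref{twist}), a commutative model gives one.

\begin{thm}\label{frame}
Every Arveson system has a multiplicative frame.
\end{thm}

Proof: Say that $V\in\Fr(E_t)$ splits at $s\in(0,t)$ if it lies in the image of $\Fr(E_s)\times\Fr(E_{t-s})$. By Lemma \ref{compact} this is a closed condition. A tensor product of arbitrary frames along a partition of $(0,t)$ splits at all division points. So by compactness the set $\mathcal K_t$ of frames which split everywhere is non-empty and compact. Clearly $\mathcal K_s\otimes\mathcal K_t\subset\mathcal K_{s+t}$.

The rotations act on $\Fr(E_1)$ by the homeomorphisms $V\mapsto V\sigma_h$, and $h\mapsto V\sigma_h$ is continuous for each $V$. For $V'\in\Fr(E_h)$ and $V''\in\Fr(E_{1-h})$ we have $(V'\otimes V'')\sigma_h=V''\otimes V'$. In particular, if $W\in\mathcal K_{1/n}$ then $W^{\otimes n}\in\mathcal K_1$ is fixed by $\sigma_{1/n}$. The fixed point sets of $\sigma_{1/n!}$ in $\mathcal K_1$ are thus non-empty, compact and decreasing. Take $V_1$ in their intersection. It is fixed by the rational rotations, hence by all.

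For $t<1$ let $V_t\in\Fr(E_t)$ be the first factor in the splitting of $V_1$ at $t$. Suppose $s+t<1$, and write $V_1=V_s\otimes W=V_{s+t}\otimes W'$. Restrict both expressions to $E_{s+t}\,y$ for a unit vector $y\in E_{1-s-t}$. This gives $V_{s+t}=V_s\otimes V'$ for some $V'\in\Fr(E_t)$. By rotation invariance
$$V_1=V_s\otimes V'\otimes W'=V'\otimes W'\otimes V_s,$$
so $V'=V_t$. For arbitrary $t$ define $V_t=V_{t_1}\otimes\cdots\otimes V_{t_n}$, where $\sum t_i=t$ and all $t_i<1$. Passing to a common refinement shows that this is independent of the partition, and the family is multiplicative. \qed

To get algebras from frames we enlarge the Hilbert space. For a frame $V$ let $L(V)\subset L^2(\Omega,\mu)$ be the closed span of the functions
$$g(Vx)=g(Vx_1,\ldots,Vx_k),\qquad g\in\mathcal G_k,\ x\in H^k,\ k\ge1.$$
It contains $VH$. By (\ref{unif}) the map $x\mapsto g(Vx)$ is norm continuous, and it follows that $L(V)$ is separable. Let $\mathcal A(V)$ consist of the restrictions to $L(V)$ of those multiplication operators which leave it invariant.

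\begin{lem}\label{env}
{\rm (i)} $\mathcal A(V)$ is a masa of $\mathcal B(L(V))$.

{\rm (ii)} If $V$ and $V'$ are equivalent, then $g(Vx)\mapsto g(V'x)$ defines a unitary, called {\em canonical}, which carries $\mathcal A(V)$ onto $\mathcal A(V')$.

{\rm (iii)} $L(V\otimes W)=L(V)\otimes L(W)$ and $\mathcal A(V\otimes W)=\mathcal A(V)\otimes\mathcal A(W)$. Tensor products of canonical unitaries are canonical.
\end{lem}

Proof: Take $e_j,w_j,\rho$ as above and discard the set $\{\rho=0\}$. Let $\mathcal N\subset L^\infty(\Omega)$ be the von Neumann algebra generated by the bounded functions $m_{ij}=Ve_i\,\overline{Ve_j}/\rho^2$. If the entries of $x$ are finite combinations of basis vectors, then
\begin{equation}\label{mult}
m_{ij}\,g(Vx)=\lim_n\ \frac{Ve_i\,\overline{Ve_j}}{\sum_{l\le n}w_l|Ve_l|^2}\ g(Vx)
\end{equation}
in $L^2$, by dominated convergence. For large $n$ the function on the right is $g_n(Ve_1,\ldots,Ve_n)$ with $g_n\in\mathcal G_n$. So $L(V)$ is invariant under $\mathcal N$.

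Let $i(\omega)$ be the first index with $m_{ii}(\omega)>0$, and put $\eta=\rho\,Ve_i/|Ve_i|$. The functions $z_j=Ve_j/\eta=m_{ji}/m_{ii}^{1/2}$ belong to $\mathcal N$. Hence $\eta=\sum_j w_j\bar z_j\,Ve_j$ lies in the closed span of $\mathcal N\,VH$. Also $g(Vx)=\eta\,g(Vx/\eta)\in\mathcal N\eta$ for $x$ as above. Therefore
$$L(V)=\overline{\mathcal N\eta}=\overline{\rm span}\ \mathcal N\,VH.$$
An abelian algebra with a cyclic vector is maximal, so $\mathcal N$ restricts to a masa on $L(V)$. The elements of $\mathcal A(V)$ commute with this masa, so it equals $\mathcal A(V)$. This proves (i).

The map in (ii) preserves inner products, since $\overline{g(z)}g'(z')$ belongs to $\mathcal Q_{k+k'}$. By (\ref{mult}) it intertwines the functions $m_{ij}$ of the two frames. It is the only unitary which does so and sends each $Vx$ to $V'x$.

For (iii) use product bases and product weights. The generators for $V\otimes W$ are then the $m_{ij}\otimes m_{kl}$. They generate the tensor product of the two algebras, because $\sum_iw_im_{ii}=1$. The assertions follow from the descriptions just obtained. \qed

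\begin{thm}\label{embed}
Every Arveson system embeds in a commutative Arveson system.
\end{thm}

Proof: Choose representatives $V_t$ of a multiplicative frame of $E$, and put $F_t=L(V_t)$ and $\mathcal A_t=\mathcal A(V_t)$. Define the product to be the canonical unitary
$$F_s\otimes F_t=L(V_s\otimes V_t)\to L(V_{s+t}).$$
It is associative, as both ways of multiplying three factors give a canonical unitary. It carries $\mathcal A_s\otimes\mathcal A_t$ onto $\mathcal A_{s+t}$, and $V_sx\otimes V_ty$ to $V_{s+t}(xy)$.

The flip of $F_{t-h}\otimes F_h$ merely exchanges two variables of a function, so it commutes with the pointwise application of $g$. Hence the rotation of $F_t$ sends $g(V_tx)$ to $g(V_t\sigma_hx)$, which is continuous in $h$. So $F$ is a commutative Arveson system and $V$ embeds $E$ in it. \qed

Here is the meaning of this for quantum Markov semigroups. For generators of Lindblad form such measurement processes are constructed by stochastic calculus \cite{BH}. We need no hypothesis on the generator.

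\begin{cor}
Let $\tau$ be a $\sigma$-weakly continuous semigroup of normal unital completely positive maps on $\mathcal B(H)$, with $H$ separable. There are probability spaces $\Omega_t$, associative identifications $\Omega_{s+t}=\Omega_s\times\Omega_t$ preserving null sets, and isometries $K_t:H\to L^2(\Omega_t)\otimes H$ such that the maps $I_t(a):X\mapsto K_t^*(a\otimes X)K_t$, $a\in L^\infty(\Omega_t)$, satisfy
$$I_t(1)=\tau_t,\qquad I_{s+t}(a\otimes a')=I_s(a)\circ I_t(a').$$
In particular, from the initial vector $h$ the outcome $\omega$ leads to the pure state given by $(K_th)(\omega)$.
\end{cor}

Proof: Let $E$ be the system of intertwiners of the minimal $E_0$-dilation of $\tau$ (\cite{Bh}, \cite{Ar}). The adjoints of the intertwiners leave $H$ invariant. For an orthonormal basis $(e_i)$ of $E_t$ put $R_th=\sum_ie_i\otimes e_i^*h$. Then $\tau_t(X)=R_t^*(1\otimes X)R_t$ and $R_{s+t}=(1\otimes R_t)R_s$. Take $K_t=(V_t\otimes1)R_t$, with $V$ the embedding of Theorem \ref{embed}. \qed

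The next lemma provides a substitute for a unit on short intervals, in any system.

\begin{lem}\label{vac}
Let $F$ be an Arveson system. There are unit vectors $v_b\in F_b$, $0<b<1$, with the following property. Let $\Pi_{r,b}$ be the projection $1\otimes|v_b\rangle\langle v_b|\otimes1$ on $F_t=F_r\otimes F_b\otimes F_{t-r-b}$. Then for every $t>0$ and $x\in F_t$,
$$\sup_{0\le r\le t-b}\|(1-\Pi_{r,b})x\|\to0\qquad(b\to0).$$
In particular $|\langle u_b,v_b\rangle|\to1$ for every unit $u$.
\end{lem}

Proof: Fix a unit vector $y\in F_1=F_{1-b}\otimes F_b$. Let $\rho_b$ be its reduced density matrix on the last factor, and let $v_b$ be a unit eigenvector for the largest eigenvalue. For a unit vector $x\in F_t$ let $\rho^x_b$ be the reduced density matrix on the first factor $F_b$. The vectors $\xi=xy$ and $\sigma_b\xi$ have reduced density matrices $\rho^x_b$ and $\rho_b$ on the first factor. So $\|\rho^x_b-\rho_b\|\to0$.

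For unit vectors $e,e'\in F_b$ we have $|\langle xe',ex\rangle|^2\le\langle e,\rho^x_be\rangle$. Thus the product of the projections onto $xF_b$ and $F_bx$ has norm at most $\|\rho^x_b\|^{1/2}$. Since $\xi\in(xF_b)\otimes F_{1-b}$ and $\sigma_b\xi\in(F_bx)\otimes F_{1-b}$, we get
$$\|\rho^x_b\|\ge|\langle\xi,\sigma_b\xi\rangle|^2\to1.$$
Hence $\|\rho_b\|\to1$ and $\langle v_b,\rho^x_bv_b\rangle\to1$. This says that $\Pi_{0,b}\to1$ strongly. The convergence is uniform on the compact rotation orbit of $x$, and $\Pi_{r,b}=\sigma_r\Pi_{0,b}\sigma_r^*$. \qed

Recall from \cite{BM} that an {\em inclusion system} is a family of Hilbert spaces $X_t$ with co-associative isometries $\beta_{s,t}:X_{s+t}\to X_s\otimes X_t$. By \cite[Theorems 5 and 10]{BM}, the inductive limits $\mathcal X_t$ of the spaces $X_{t_1}\otimes\cdots\otimes X_{t_n}$ over partitions of $(0,t)$ form a product system, and the inverse of its product restricts to $\beta_{s,t}$ on $X_{s+t}\subset\mathcal X_{s+t}$.

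\begin{thm}\label{mtype}
Every spatial Arveson system embeds in an Arveson system of measure type.
\end{thm}

Proof: By Theorem \ref{embed} it suffices to treat a system $F$ of the form (\ref{twist}) with a unit $u$. Changing phases, we may assume $u_t\ge0$. Put $N_t=\{u_t>0\}$. Then $N_{s+t}=N_s\times N_t$, and $c_{s,t}=1$ on this set.

Let $\lambda_\omega$ be the point mass at $1\in\mathbb T$ if $\omega\in N_t$, and Haar measure on $\mathbb T$ otherwise. Let $X_t=L^2(\Omega_t\times\mathbb T,\ \mu_t(d\omega)\lambda_\omega(d\theta))$. The map
$$\big((\omega,\theta),(\omega',\theta')\big)\mapsto\big((\omega,\omega'),\ \theta\theta'\,\overline{c_{s,t}(\omega,\omega')}\big)$$
carries $\lambda_\omega\otimes\lambda_{\omega'}$ to $\lambda_{(\omega,\omega')}$. It is associative almost everywhere, because the product of $F$ is associative. Composition with this map, followed by multiplication by $\Delta_{s,t}^{-1/2}$, therefore defines an inclusion system $(X,\beta)$. Let $\mathcal X$ be the product system it generates.

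For $k\in\mathbb Z$ and $x\in F_t$ put $\chi_k(x)=|x|\,(\theta x/|x|)^k\in X_t$, with the value $0$ where $x=0$. The maps $\chi_k$ are continuous, and their ranges together are total in $X_t$. By (\ref{twist}), $\chi_k(xy)=\chi_k(x)\chi_k(y)$ in $\mathcal X$. In particular the linear isometries $\chi_1$ embed $F$ in $\mathcal X$. The vector $\chi_k(u_t)$ does not depend on $k$, and we denote it by $u_t$ again.

By Lemma \ref{vac}, the vectors $u_byu_b$ with $b>0$ are dense in each fibre of $F$. So the vectors
$$\xi=u_{r_0}\,\chi_{k_1}(y_1)\,u_{r_1}\cdots\chi_{k_m}(y_m)\,u_{r_m},\qquad r_i>0,$$
are total in $\mathcal X_t$. Cut each of the intervals occupied by $u_{r_1},\ldots,u_{r_{m-1}}$ at a rational point. This writes $\xi=\chi_{k_1}(x_1)\cdots\chi_{k_m}(x_m)$, where $x_i$ is $y_i$ with a piece of $u$ on either side. There are only countably many rational partitions, so $\mathcal X_t$ is separable. For small $h$ we have $\sigma_h\xi=\chi_{k_1}(\sigma_hx_1)\cdots\chi_{k_m}(\sigma_hx_m)$, so the rotations are strongly continuous.

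It remains to identify the measure classes. For a partition $(t_1,\ldots,t_n)$ give $\prod_i(\Omega_{t_i}\times\mathbb T)$ the probability $\mu_t(d\omega)\prod_i\lambda_{\omega_i}(d\theta_i)$. The connecting maps preserve these probabilities. So $\mathcal X_t$ is the $L^2$ space of the inductive limit of their measure algebras. That limit is separable, and is the measure algebra of a standard probability space $\hat\Omega_t$. The partitions of $(0,s+t)$ containing $s$ are cofinal. On each of them the product of the probabilities for $(0,s)$ and $(s,s+t)$ has the same density $\Delta_{s,t}$ with respect to the probability for $(0,s+t)$. Hence $\hat\Omega_{s+t}=\hat\Omega_s\times\hat\Omega_t$ modulo null sets, and the product of $\mathcal X$ is given by (\ref{twist}) with $c\equiv1$. \qed

\section{Non-commutative systems}

For a frame $V$ of $H$ consider the Hellinger integral
$$\aff(x,y)=\int|Vx|\,|Vy|\,d\mu .$$
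It depends only on the class of $V$, is a seminorm in each variable, and satisfies $|\langle x,y\rangle|\le\aff(x,y)\le\|x\|\|y\|$. For a tensor product of frames, $\aff(x\otimes x',y\otimes y')=\aff(x,y)\aff(x',y')$.

\begin{lem}\label{kappa}
There is an absolute constant $\kappa\in(0,1)$ with the following property. For $i=1,\ldots,5$ let $V_i$ be a frame of $H_i$, let $w_i\in H_i$ be a unit vector, and let $e_i\perp w_i$. Assume $\|e_i\|^2\le1/4$ and $\sum_i\|e_i\|^2\le1$. Then, for the product frame,
$$\aff\Big(\sum_iw_1\otimes\cdots\otimes e_i\otimes\cdots\otimes w_5,\ \ w_1\otimes\cdots\otimes w_5\Big)\le\kappa .$$
\end{lem}

Proof: Under the product of the probabilities $|V_iw_i|^2\mu_i$, the variables $X_i=V_ie_i/V_iw_i$ are independent and centred, with $\Ex|X_i|^2\le\|e_i\|^2$. The left side is $\Ex|S|$, where $S=\sum_iX_i$.

Suppose that $\Ex|S|\to1$ along a sequence of such families. As $\Ex|S|^2\le1$, we get $|S|\to1$ in $L^2$. So the variables $|X_i|^2\le\Ex(|S|^2\mid X_i)$ are uniformly integrable. A limit in law gives independent $X_i$ with variances at most $1/4$ and of sum one, such that $|\sum_iX_i|=1$ almost surely. At least three of them are non-constant. For each of these choose distinct points $x_i,x_i'$ of the support. The function $|\sum_i x_i|^2$ is constant on the product of the supports, and its mixed difference in two variables gives ${\rm Re}\,(x_i-x_i')\overline{(x_j-x_j')}=0$. But the real plane does not contain three non-zero orthogonal vectors. \qed

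From now on an Arveson system $F$ is fixed, and we construct $E$ from it. We begin with the scales. Take a dense sequence $(y_i)$ in the unit sphere of $F_1$ and put
$$\epsilon_n(b)=\max_{i\le n}\ \sup_r\|(1-\Pi_{r,b})y_i\|^2 .$$
By Lemma \ref{vac}, $\epsilon_n(b)\to0$ as $b\to0$. Let $\ell_0=1/2$ and suppose that $\ell_{n-1}$ has been chosen. For a large integer $N$ put
$$b=1/N,\qquad k=\lfloor N\ell_{n-1}/8\rfloor-2,\qquad\alpha=\epsilon_n(b)^{1/2},$$
and let $\Lambda$ be the number of subsets of $\{1,\ldots,N\}$ with at most $\alpha N$ elements. As $N\to\infty$ we have $\alpha\to0$, hence $\log\Lambda=o(N)$, while $k/N\to\ell_{n-1}/8$. So we can fix $N$ such that
\begin{equation}\label{scales}
k>n,\qquad\alpha\le1/n,\qquad\alpha N\le k/4,\qquad\Lambda\,(k^2N)^{1/2}\kappa^{k/2}\le1/n.
\end{equation}
Denote the resulting $b,k$ by $b_n,k_n$. Then choose $\ell_n$, the reciprocal of an integer, such that
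\begin{equation}\label{thin}
\ell_n\le b_n/k_n^2,\qquad\epsilon_n(\ell_n)\prod_{i\le n}(k_i+2)\le1/n.
\end{equation}

An {\em $n$-rod} is a closed interval of length $\ell_n$, labelled either {\em plain} or {\em marked}. An $(n-1)$-rod with left end $z$ {\em splits} into $n$-rods as follows. One child, the {\em heir}, has left end $z$ and the label of the parent. The other children are plain and have left ends $z+a_j$, where the {\em offsets} $a_j$ are independent and uniform on $[8jb_n,(8j+4)b_n]$. Here $1\le j\le k_n$ if the parent is plain, and $1\le j\le k_n+1$ if it is marked. The children lie inside the parent, they are at least $3b_n$ apart, and their total length is at most $\ell_{n-1}/8$.

Let $\Omega^n_t$ be the set of {\em histories} $\omega=(\omega_n,\omega_{n+1},\ldots)$. Here $\omega_n$ is a finite set of disjoint $n$-rods in $(0,t)$, and each later term arises from the previous one by splitting all rods. We put on $\Omega^n_t$ Lebesgue measure in the left ends of $\omega_n$, counting measure in the labels, and the above probabilities in all the offsets. The empty history has mass one. The number $m(\omega)$ of marked rods is constant along a history. Let $E^n_t$ be the space of square integrable functions on $\Omega^n_t$ with values in $(\C^2)^{\otimes m(\omega)}$. Thus each marked rod carries a copy of $\C^2$, its {\em spin}.

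The term $\omega_n$ of a history determines $\omega_{n-1}$. Indeed the first rod is an heir, its label gives the number of its siblings, the next rod after these is an heir, and so on. So dropping the first term identifies $\Omega^{n-1}_t$ with a Borel subset of $\Omega^n_t$. The measure of the former has a density with respect to that of the latter, with one factor $(4b_n)^{-1}$ for each offset used at step $n$.

Fix Borel maps $U_n$ from the range of $a_{k_n+1}$ to the unitary group $U(2)$ which carry the uniform distribution to Haar measure. Embed $E^{n-1}_t$ in $E^n_t$ as follows: multiply by the square root of the density, apply to each spin the unitary $U_n(a_{k_n+1})$ given by the splitting of its own rod, and extend by zero. Let $E_t$ be the inductive limit, and let $\Omega_t=\bigcup_n\Omega^n_t$. The bounded Borel functions on $\Omega_t$ act on $E_t$ by multiplication and form an abelian von Neumann algebra $\mathcal Z_t$.

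Call a vector {\em of level $n$} if it lies in $E^n_t$ and depends only on $\omega_n$. It is then also of level $n+1$. The vectors of finite level are dense, because functions of finitely many offsets are. Finally, let $Z(\omega)$ be the set of points covered by a rod at every stage. This is a compact Lebesgue null set, and it contains the left ends of all rods.

\begin{prop}\label{system}
Juxtaposition of histories makes $E$ an Arveson system, with a unit $u$ given by the empty history. The algebra $\mathcal Z_t$ is generated by the projections $1\otimes|u_{s-r}\rangle\langle u_{s-r}|\otimes1$ belonging to the intervals $(r,s)\subset(0,t)$.
\end{prop}

Proof: Juxtaposition identifies $E^n_s\otimes E^n_t$ with the part of $E^n_{s+t}$ where no $n$-rod contains $s$. It is associative and commutes with the embeddings. For fixed offsets, $Z$ is a finite union of null sets translated by the initial left ends. So $s\notin Z$ almost everywhere, and then no $n$-rod contains $s$ for large $n$. Hence the isometry $E_s\otimes E_t\to E_{s+t}$ is onto.

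The fibres are separable. On vectors of $E^n_t$ whose $n$-rods keep a fixed distance from the ends, a small rotation is a translation of the left ends. So the rotations are strongly continuous.

The projections in the statement are the indicators of the sets $\{Z\cap(r,s)=\emptyset\}$. It suffices to show that those with rational $r,s$ separate the points of the standard Borel space $\Omega_t$, that is, that $Z$ determines the history. In a given history, for large $n$ all gaps between $n$-rods exceed $\ell_n$. The left ends of the $n$-rods are then exactly the points $z\in Z$ with $Z\cap[z-\ell_n,z)=\emptyset$. The labels are found by counting children. \qed

By {\em $n$-cells} we mean the intervals of the partition of $(0,1)$ into equal parts of length $b_n$. A {\em block} consists of five consecutive $n$-cells. A {\em block vector} is a vector of $E_{5b_n}$ of the form
$$\sum_{i=1}^5u_{b_n}\cdots e_i\cdots u_{b_n},\qquad e_i\perp u_{b_n},\quad\|e_i\|^2\le1/4,\quad\sum_i\|e_i\|^2\le1,$$
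with $e_i\in E_{b_n}$ in the $i$-th place.

\begin{lem}\label{dec}
Let $x\in E_1$ be a unit vector of level less than $n$, orthogonal to $u_1$. Write $b=b_n=1/N$ and $k=k_n$. There is a vector $x'=\sum_qx_q$, with at most $k^2N$ terms, such that $\|x'\|\le1$, $\|x-x'\|^2\le4/k$ and
$$x_q=\psi_q\otimes c_{q,1}\otimes\cdots\otimes c_{q,k}.$$
Here the $c_{q,j}$ are block vectors on $k$ disjoint blocks, $\psi_q$ lives on the remaining cells, and $\sum_q\|\psi_q\|^2=1$.
\end{lem}

Proof: Regard $x$ as a vector of level $n$. Let $z$ be the left end of the first rod, and $p_1,\ldots,p_k$ those of the next $k$ rods, which are its siblings. Then
$$x=\psi\cdot\prod_{j=1}^kg_j(p_j-z),$$
where $g_j$ is the indicator of $[8jb,(8j+4)b]$ normalized in $L^2$. The factor $\psi$ is a vector valued function of norm one, depending on $z$, the label of the first rod and the remaining rods. It does not involve the $p_j$, since $U_n$ uses only the offset $a_{k+1}$. The remaining rods lie to the right of $z+8(k+1)b$, and this point is less than $1$.

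Let $q=q(z)$ be the largest multiple of $b/k^2$ not exceeding $z$. Define $x'$ by replacing each $g_j(p_j-z)$ with
$$g_{q,j}(p_j)=g_j(p_j-q)\cdot1\{[p_j,p_j+\ell_n]\cap b\mathbb Z=\emptyset\}.$$
Then $\|g_{q,j}\|\le1$, and by (\ref{thin})
$$\langle g_j(\cdot-z),g_{q,j}\rangle\ge1-\frac{b/k^2+4\ell_n}{4b}\ge1-\frac2{k^2}.$$
So $\|x'\|\le1$ and $\langle x,x'\rangle\ge1-2/k$, which gives the estimate.

Let $x_q$ and $\psi_q$ be the parts of $x'$ and $\psi$ with a given value of $q(z)$. The $j$-th block is the one beginning with the cell of $q+8jb$. It lies in $q+[(8j-1)b,(8j+5)b]$. So the blocks are disjoint and avoid the rods described by $\psi_q$. The function $g_{q,j}$ describes one rod lying inside one cell of the $j$-th block, and it has squared norm at most $1/4$ on each cell. Thus it is a block vector. \qed

\begin{prop}\label{nonoise}
The system $E$ is of type {\rm II}$_0$, and it does not embed in the system of a noise.
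\end{prop}

Proof: Let $G\supset E$ be an Arveson system with a multiplicative frame, and let $w$ be a unit of $G$. By Lemma \ref{vac}, $|\langle u_b,w_b\rangle|\to1$ as $b\to0$. So for large $n$, Lemma \ref{kappa} gives for every block vector $c$
$$\aff(c,w_{5b_n})\le\kappa+\big(2-2|\langle u_{5b_n},w_{5b_n}\rangle|\big)^{1/2}\le\kappa^{1/2}.$$
For $x$ as in Lemma \ref{dec} we obtain $\aff(x,w_1)\le2k^{-1/2}+(k^2N)^{1/2}\kappa^{k/2}$, which tends to zero by (\ref{scales}). Hence $\aff(x,w_1)=0$ for all $x\in E_1$ orthogonal to $u_1$.

By Theorem \ref{frame} we may take $G=E$. This shows that every unit of $E$ is proportional to $u$. As $\dim E_1>1$, the type is II$_0$. If $G$ were the system of a noise, we could take $w=1$. Then $\aff(x,w_1)$ is the $L^1$ norm of $x$, which is not zero for $x\neq0$. \qed

Now we show that a commutative model of $E\otimes F$ would have to contain the functions of the history.

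\begin{lem}\label{rigid}
Suppose that $\mathcal A$ is a commutative model of $E\otimes F$. Then there are masas $\mathcal D_t\subset\mathcal B(F_t)$, $t\le1$, with $\mathcal D_{s+t}=\mathcal D_s\otimes\mathcal D_t$ and $\mathcal Z_t\otimes\mathcal D_t\subset\mathcal A_t$.
\end{lem}

Proof: We use the multiplicative frame given by $\mathcal A$. Our first claim is that the projection $P_t=|u_t\rangle\langle u_t|\otimes1$ belongs to $\mathcal A_t$.

Let $x,x'$ be as in Lemma \ref{dec}, let $y,y'\in\{y_1,\ldots,y_n\}$, and use the parameters in (\ref{scales}). Decompose $y=\sum_Sy_S$ orthogonally over the sets $S$ of $n$-cells, by applying $1-\Pi$ on the cells in $S$ and $\Pi$ on the others. Then $\sum_S|S|\,\|y_S\|^2\le N\alpha^2$. So $\tilde y=\sum_{|S|\le\alpha N}y_S$ satisfies $\|y-\tilde y\|^2\le\alpha$. Define $\tilde y'$ in the same way.

If $|S|,|S'|\le\alpha N$, then at least $k/2$ of the blocks of $x_q$ avoid $S\cup S'$. On such a block the vectors $x_q\otimes y_S$ and $u_1\otimes y'_{S'}$ have the tensor factors $c_{q,j}\otimes v_b^{\otimes5}$ and $(u_b\otimes v_b)^{\otimes5}$. Lemma \ref{kappa} applies to these. On the other cells we use the Cauchy--Schwarz inequality, and get
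$$\aff(x_q\otimes y_S,\ u_1\otimes y'_{S'})\le\kappa^{k/2}\|\psi_q\|\,\|y_S\|\,\|y'_{S'}\|.$$
Summing over $q,S,S'$ gives
$$\aff(x'\otimes\tilde y,\ u_1\otimes\tilde y')\le\kappa^{k/2}(k^2N)^{1/2}\Lambda\le1/n .$$
Let $n\to\infty$. By density, $\aff(\xi,\zeta)=0$ for all $\xi$ in the kernel and $\zeta$ in the range of $P_1$. So the functions in these two complementary subspaces have disjoint supports, and $P_1$ is multiplication by an indicator. Since $P_1=P_t\otimes P_{1-t}$, a slice map gives $P_t\in\mathcal A_t$ for $t\le1$.

By Proposition \ref{system} it follows that $\mathcal Z_t\otimes1\subset\mathcal A_t$. Define $\mathcal D_t$ by $\mathcal A_tP_t=|u_t\rangle\langle u_t|\otimes\mathcal D_t$. These are masas, and they multiply. It remains to show that $1\otimes d\in\mathcal A_1$ for $d\in\mathcal D_1$, since the case $t<1$ then follows by slicing.

Divide $(0,1)$ into open intervals of length $\ell_n$. For a set $S$ of these intervals, let $Q_S\in\mathcal Z_1$ be the indicator that $Z$ meets exactly the intervals in $S$. Let $\Pi_S$ be the product of the projections $\Pi_{r,\ell_n}$ over $S$. Let $d_S$ be obtained from $d$ by applying the vector state of $v_{\ell_n}$ on each interval in $S$ and putting the identity there. Then $d_S\Pi_S=\Pi_Sd\,\Pi_S$.

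The operator $Q_S\otimes d_S$ has the factor $1-P_{\ell_n}$ on each interval in $S$, and on the others it belongs to the tensor product of the algebras $\mathcal A_{\ell_n}P_{\ell_n}$. So
$$d^{(n)}=\sum_SQ_S\otimes d_S\in\mathcal A_1,\qquad\|d^{(n)}\|\le\|d\|.$$
For a fixed history the relevant $S$ has at most $C\prod_{i\le n}(k_i+2)$ elements, with $C$ independent of $n$. By (\ref{thin}), $\|(1-\Pi_S)y_i\|^2\le C/n$ for $i\le n$. Thus $\Pi_S\to1$ and $d_S\to d$ strongly. By dominated convergence $d^{(n)}\to1\otimes d$ strongly. \qed

\begin{thm}\label{main}
For every Arveson system $F$ there is an Arveson system $E$ such that:
\begin{enumerate}
\item $E$ is of type {\rm II}$_0$ and does not embed in the system of any noise;
\item $E\otimes F$ is not commutative, and in particular is not of measure type.
\end{enumerate}
Consequently there are non-commutative Arveson systems of type {\rm III} and of each type {\rm II}$_n$, $0\le n\le\infty$.
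\end{thm}

Proof: Part (1) is Proposition \ref{nonoise}. Suppose that $E\otimes F$ has a commutative model $\mathcal A$. With $\mathcal D_t$ from Lemma \ref{rigid}, write $F_t=L^2(\Theta_t)$ and $\mathcal D_t=L^\infty(\Theta_t)$ for standard probability spaces $\Theta_t$. The masa $\mathcal A_t$ contains the diagonal algebra $\mathcal Z_t\otimes\mathcal D_t$. So on $E^n_t\otimes F_t$ it is the direct integral, over $\Omega^n_t\times\Theta_t$, of a measurable field of masas on the spaces $(\C^2)^{\otimes m(\omega)}$.

Consider the histories in $\Omega^0_1$ which begin with a single marked rod. They are described by independent variables $z,Y_1,Y_2,\ldots$. Here $z\in(0,1/2)$ is the left end of the rod. The variable $Y_n$ collects the offsets of the $n$-th splitting of the marked rod, and all later offsets of the descendants of the plain children created at that step. The unitary $U_n$ is a Haar distributed function of $Y_n$. Take $\theta\in\Theta_1$ independent of all these.

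Let $M=M(z,\theta,Y_1,Y_2,\ldots)\subset M_2(\C)$ be the field of masas of $\mathcal A_1$ on this part of $E^0_1\otimes F_1$. In $E^n_1\otimes F_1$ the same field is
$$M^{(n)}=U_n\cdots U_1\,M\,U_1^*\cdots U_n^*.$$
We claim that $M^{(n)}$ is almost everywhere a function of $z,\theta,Y_{n+1},Y_{n+2},\ldots$ only. Fix a rational $r$, and consider those $z$ with $z+\ell_n<r<z+8b_n$. Countably many such intervals cover $(0,1/2)$. The cut at $r$ separates the marked $n$-rod from all other $n$-rods. The history on its left is given by $z,Y_{n+1},Y_{n+2},\ldots$. The history on its right has no marked rod, so its fibre is one-dimensional. Now $\mathcal A_1=\mathcal A_r\otimes\mathcal A_{1-r}$ and $\Theta_1=\Theta_r\times\Theta_{1-r}$. Hence $M^{(n)}$ is the fibre of $\mathcal A_r$ at the left history and the first component of $\theta$. This proves the claim.

Define the distance between two masas of $M_2(\C)$ as the norm distance between the Hilbert--Schmidt projections onto them. It is bounded and invariant under unitary conjugation. Let $M'$ be obtained from $M$ by replacing $Y_n$ with an independent copy, and let $U_n'$ be the corresponding unitary. A bounded measurable function is approximated in $L^1$ by functions of $z,\theta$ and finitely many $Y_i$. Therefore
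$$\Ex\,{\rm dist}(M,M')\to0\qquad(n\to\infty).$$
On the other hand, the replacement changes neither $M^{(n)}$ nor $U_1,\ldots,U_{n-1}$. So
$${\rm dist}(M,M')={\rm dist}\big(U_n^*M^{(n)}U_n,\ U_n'^*M^{(n)}U_n'\big).$$
The unitaries $U_n,U_n'$ are Haar distributed, and independent of each other and of $M^{(n)}$. All masas of $M_2(\C)$ are conjugate. Hence the right side is the distance between two independent uniformly distributed masas, and its mean is a positive number independent of $n$. This contradiction proves (2).

For the last assertion, recall that the units of a tensor product are the tensor products of units \cite[Section 3.7]{Ar}. If $F$ is of type I$_n$, or is trivial when $n=0$, then $E\otimes F$ is of type II$_n$. If $F$ is of type III, as in \cite{Po}, then so is $E\otimes F$. \qed

\begin{thebibliography}{99}

\bibitem{Ar} W. Arveson, {\em Noncommutative Dynamics and $E$-Semigroups}, Springer, New York, 2003.

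\bibitem{BH} A. Barchielli and A. S. Holevo, Constructing quantum measurement processes via classical stochastic calculus, Stochastic Process. Appl. 58 (1995), 293--317.

\bibitem{Bh} B. V. R. Bhat, An index theory for quantum dynamical semigroups, Trans. Amer. Math. Soc. 348 (1996), 561--583.

\bibitem{BM} B. V. R. Bhat and M. Mukherjee, Inclusion systems and amalgamated products of product systems, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 13 (2010), 1--26.

\bibitem{DK} D. Dacunha-Castelle and J.-L. Krivine, Applications des ultraproduits \`a l'\'etude des espaces et des alg\`ebres de Banach, Studia Math. 41 (1972), 315--334.

\bibitem{Fl} R. Floricel, Factorizing random sets and type III Arveson systems, arXiv:2603.07838.

\bibitem{Ka} S. Kakutani, On equivalence of infinite product measures, Ann. of Math. 49 (1948), 214--224.

\bibitem{Li} V. Liebscher, Random sets and invariants for (type II) continuous tensor product systems of Hilbert spaces, Mem. Amer. Math. Soc. 199 (2009), no. 930.

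\bibitem{Po} R. T. Powers, A non-spatial continuous semigroup of $*$-endomorphisms of $\mathcal B(H)$, Publ. Res. Inst. Math. Sci. 23 (1987), 1053--1069.

\bibitem{SS} O. M. Shalit and B. Solel, Subproduct systems, Doc. Math. 14 (2009), 801--868.

\bibitem{Ts03} B. Tsirelson, Non-isomorphic product systems, in {\em Advances in Quantum Dynamics}, Contemp. Math. 335, Amer. Math. Soc., 2003, 273--328.

\bibitem{Ts04} B. Tsirelson, Nonclassical stochastic flows and continuous products, Probab. Surv. 1 (2004), 173--298.

\bibitem{TV} B. S. Tsirelson and A. M. Vershik, Examples of nonlinear continuous tensor products of measure spaces and non-Fock factorizations, Rev. Math. Phys. 10 (1998), 81--145.

\bibitem{Wa} J. Warren, Splitting: Tanaka's SDE revisited, arXiv:math/9911115.

\bibitem{Yo} M. Yor, Tsirel'son's equation in discrete time, Probab. Theory Related Fields 91 (1992), 135--152.

\end{thebibliography}

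\end{document}
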